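\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{principle}{Corollary (Quantum Anthropic Principle)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\{0,1\}}
\title{Trading with Quantum Memory - Sharp Quantum Anthropic Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Quantum Anthropic Principle asserts that quantum traders should displace
classical ones. We prove a version of it with the optimal rate. The largest
lead in capital growth rate that a trader with $q$ qubits of memory can hold
over all classical traders with $s\ge q$ bits is $(1+o(1))\,q/s$ whenever
$\log s=o(q)$, and is of order $q/s$ up to $s$ exponential in $q$. If also
$q=o(s)$, the largest lead in frequency of correct forecasts is
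$(1+o(1))\sqrt{q\ln2/(2s)}$. Both are attained on one stationary ergodic
market. No complexity assumption is used.
\end{abstract}

Seventy years ago Kelly discovered that information has a price: every bit
known in advance allows a gambler to double his capital \cite{kelly}. Blume
and Easley later turned this into a law of selection, by which the trader with
the highest growth rate ends up owning the market \cite{blume}. Piotrowski and
S\l adkowski suggested that selection of this kind should favour quantum
behaviour, and called the suggestion the Quantum Anthropic Principle
\cite{ps}. Their argument was informal and relied on the speed of quantum
algorithms. Can the principle be proved? If so, how fast do the classical
traders disappear, and how much better equipped must they be to resist? We
answer these questions when the scarce resource is memory.

\medskip
It is well known that qubits can save memory. This happens in the simulation
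of stochastic processes \cite{gu,yang} and, on an exponential scale, in the
processing of data streams \cite{legall,gkkrw,zhao}. Ng, Li, Gu and Thompson
have recently obtained an unbounded saving in the classification of sequences
\cite{ng}. Chaturvedi has determined the order of the largest total lead of
qubits over bits in a finite test with independent questions and no feedback
\cite{chat}. A trader needs something different. He sees the outcome of every
bet, and what counts is his profit per unit of time, sustained for ever. The
hidden matching problem \cite{bjk,gkkrw}, for example, gives him a single bit
after an input whose length must be at least of order $s^2$ to confuse a rival
with $s$ bits. (The advantage of entanglement for traders who cannot
communicate \cite{blm,dj} is a separate effect, which we do not use.)

\medskip
For performance per unit of time, the closest results point the other way.
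Feder, Merhav and Gutman showed that a predictor who remembers only the last
few symbols does almost as well as any finite automaton \cite{feder,fmg}.
Sharan, Kakade, Liang and Valiant proved a related bound for random sources,
and showed that its order is optimal among predictors confined to such a
window \cite{sklv}. Very recently Cifuentes, Figueira, Bendersky and Moroni
extended the argument to quantum automata \cite{cfbm}. They proved that on
every binary sequence the error rate of the best predictor using the last $k$
symbols exceeds that of a $D$-dimensional quantum predictor by at most
\begin{equation}\label{cf}
\sqrt{\ln D/(2(k+1))}.
\end{equation}
These results leave room for a classical trader to do far better by using his
memory for something cleverer than a window. We show that in the worst case he
cannot. In particular (\ref{cf}) is asymptotically sharp, including its
constant, even when the window is replaced by an arbitrary randomized machine
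with $k$ bits. We know of no earlier matching lower bound against such
machines, for forecasting or for betting.

\medskip
Let us describe the game. Logarithms written $\log$ are binary, and $H$ is the
binary entropy function. A \emph{market} is a random sequence of \emph{ticks}
$y_1,y_2,\ldots\in\B$, which the traders do not influence. Before tick $t$ a
trader makes a \emph{bet} $b_t$, a probability vector on $\B$ that divides his
capital between the two outcomes. At even odds his capital is
\[
W_t=\prod_{i\le t}2b_i(y_i).
\]
A \emph{$q$-qubit trader} keeps a system of dimension $2^q$ between ticks. He
obtains his bet $b$ as the outcome of a quantum instrument $(\mathcal I_b)$
with finitely many outcomes, sees the tick $y$, and applies a channel
$\Lambda_{b,y}$ to his memory. An \emph{$s$-bit classical trader} does the
same with at most $2^s$ classical states and arbitrary randomized rules. All
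rules may be tailored to the law of the market and may depend on $t$, and
computation is free. Traders observe only the ticks. Anything they wish to
recall must be kept in memory. A \emph{guesser} is a trader whose bets are
concentrated on one outcome. He is judged by the number $G_t$ of correct
guesses among the first $t$.

Let $\Delta(q,s)$ be the supremum of the numbers $\gamma$ with the following
property. There are a market and a $q$-qubit trader $Q$, almost surely never
ruined, such that for every $s$-bit classical trader $C$
\[
\liminf_{t\to\infty}\frac1t\log\frac{W^Q_t}{W^C_t}\ge\gamma
\quad\text{almost surely.}
\]
Define $\Gamma(q,s)$ in the same way for guessers, using $(G^Q_t-G^C_t)/t$ and
dropping the condition on ruin. Put
\[
\omega=(\log s/q)^{1/3}.
\]

\begin{theorem}\label{main}
There is an absolute constant $C_1$ such that for all integers $s\ge2$ and
$1\le q\le s$
\begin{equation}\label{law}
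(1-C_1\omega)\,\frac qs\le\Delta(q,s)\le\frac qs .
\end{equation}
Moreover $\Gamma(q,s)\le\sqrt{q\ln2/(2s)}$, and the ratio of the two sides
tends to $1$ when $\log s=o(q)$ and $q=o(s)$. Finally,
$\Delta(q,s)\le5\cdot2^{\,q-s/4^q}$.
\end{theorem}

Thus $\Delta$ is of order $q/s$ for $q\le s\le2^{cq}$, where $c>0$ is an
absolute constant. The last inequality shows that this range is optimal apart
from the value of $c$. Since $\Delta$ is nondecreasing in $q$ and at most $1$,
we also get $\Delta=(1+o(1))\min(1,q/s)$ whenever $s\to\infty$ and
$\log s=o(q)$. The lower bounds, which are the main contribution, follow from
a stronger statement: classical traders can be made to earn almost nothing.

\begin{theorem}\label{market}
There is an absolute constant $C_2$ with the following property. If $s\ge2$,
$1\le q\le s$ and $C_2\omega<1$, then there are a stationary ergodic market
and numbers $a\in[1-C_2\omega,1]$ and $\delta\in(0,\frac12]$, with
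$1-H(\delta)\ge(1-C_2\omega)q/s$, such that the following hold.
\begin{enumerate}
\item[(i)] Some $q$-qubit trader is never ruined and has
$t^{-1}\log W_t\to a(1-H(\delta))$ almost surely. Some $q$-qubit guesser has
$G_t/t\to\frac12+a(\frac12-\delta)$ almost surely. Their rules do not depend
on $t$, and all but $O(\log s)$ of their qubits serve as ordinary bits.
\item[(ii)] Every $s$-bit classical trader has
$\limsup t^{-1}\log W_t\le s^{-2}$ almost surely. Every $s$-bit classical
guesser has $\limsup G_t/t\le\frac12+s^{-2}$ almost surely.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, given Theorem \ref{market}]
If $C_2\omega<1$, the lower bound in (\ref{law}) follows with $C_1=2C_2+1$,
because $s^{-2}\le\omega q/s$. Otherwise it holds because $\Delta\ge0$, as a
market of fair coins shows. The lower bound for $\Gamma$ follows because
$1-H(\frac12-x)$ increases on $[0,\frac12]$ and is asymptotic to $2x^2/\ln2$
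as $x\to0$.

The first two upper bounds adapt the window argument of \cite{feder,fmg,cfbm}
and the method of exponential weights \cite{cbl}. Fix a quantum trader and a
sequence of ticks. Suppressing any dependence on time, consider the positive
maps
\[
T_y=\sum_b2b(y)\,\Lambda_{b,y}\circ\mathcal I_b .
\]
For the initial state $\rho_0$ we have
$\E W^Q_t=\tr T_{y_t}\cdots T_{y_1}(\rho_0)$. For a positive operator
$\sigma\ne0$, let $\bar b_\sigma$ be the mean bet under the distribution
$\tr\mathcal I_b(\sigma)/\tr\sigma$. Then
$\tr T_y(\sigma)=2\bar b_\sigma(y)\tr\sigma$.

The classical trader cuts time into blocks of $s$ ticks. He remembers the
ticks $u_1,\ldots,u_i$ seen so far in the current block, which takes $2^s-1$
states. He bets $\bar b_\sigma$ with
$\sigma=T_{u_i}\cdots T_{u_1}(I/2^q)$, and bets arbitrarily if $\sigma=0$. His
capital has then been multiplied by $\tr\sigma$ within the block. Every
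positive operator satisfies $\rho\le2^q(\tr\rho)\,I/2^q$. Using this at the
start of each block gives
\begin{equation}\label{dom}
\E W^Q_t\le2^{q\lceil t/s\rceil}W^C_t .
\end{equation}
By Markov's inequality and the Borel--Cantelli lemma, almost surely
$W^Q_t\le t^22^{q\lceil t/s\rceil}W^C_t$ for all large $t$. Hence
$\Delta\le q/s$.

For guessers, replace the weight $2b(y)$ by $e^{\eta b(y)}$, and let the
classical guesser sample from $\tr\mathcal I_b(\sigma)/\tr\sigma$. If he is
right with probability $p$, Hoeffding's lemma gives
$\tr T_y(\sigma)\le e^{\eta p+\eta^2/8}\tr\sigma$. So the numbers $S^Q,S^C$ of
correct guesses in one block satisfy
\[
\eta\,\E S^Q\le\ln\E e^{\eta S^Q}\le q\ln2+\eta\,\E S^C+s\eta^2/8 .
\]
With $\eta=\sqrt{8q\ln2/s}$ this gives $\E(S^Q-S^C)\le\sqrt{qs\ln2/2}$. Summing
over blocks and applying Fatou's lemma proves the bound on $\Gamma$.

The last inequality is the usual net argument. Put $D=2^q$ and
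$\zeta=3\cdot2^{-s/D^2}$. We may assume $\zeta\le1$, since $\Delta\le1$. By
comparison of volumes, the density matrices have a $\zeta$-net in operator
norm with at most $(3/\zeta)^{D^2}=2^s$ points. Replace each point
$\tilde\rho$ by $(\tilde\rho+\zeta I)/(1+D\zeta)$. Every density matrix is
then at most $(1+D\zeta)\sigma$ for one of the new points $\sigma$. The
classical trader starts from a point that dominates $\rho_0$ in this sense. At
the point $\sigma$ he bets $\bar b_\sigma$, and then moves to a point that
dominates $T_y(\sigma)/\tr T_y(\sigma)$. In place of (\ref{dom}) we get
$\E W^Q_t\le(1+D\zeta)^{t+1}W^C_t$. Hence
$\Delta\le\log(1+D\zeta)\le5\cdot2^{q-s/4^q}$.
\end{proof}

\medskip
We now build the market. Hidden matchings are too slow to be a source of
profit, so we use them only to hand the quantum trader a short secret key. The
key then lets him distil advice from ticks that everybody sees but no
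classical rival can remember. This use of a key is the idea of Maurer's
bounded storage cryptography \cite{maurer,lu,vadhan} and of the generator of
Nisan and Zuckerman \cite{nz}. One key lasts so long that the time spent in
delivering it is negligible. To reach the exact constant we let the windows of
the distillation overlap, and give each a separate subkey. Each window then
needs to be only slightly longer than the rival's memory, and nearly all of
the quantum trader's memory holds advice in preparation.

Three lemmas are needed. Two random variables are \emph{$\eps$-close} if their
laws have total variation distance at most $\eps$. Applying the same random
operation to both preserves this property. The letter $U$ denotes a uniform
string of the appropriate length, independent of everything else.

The first lemma is a variant of the theorem of Gavinsky, Kempe, Kerenidis, Raz
and de Wolf \cite{gkkrw}; perfect matchings are also treated in \cite{vy}. We
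follow their Fourier method to get the form we need.

\begin{lemma}\label{match}
Let $0<\eps_1<1$, let $c=s+\log(1/\eps_1)$ be an integer, and let
$N\ge36c^3/\eps_1^2$ be divisible by $4$. Let $x$ be uniform on $\B^N$, and
let $V$ be any random variable with at most $2^s$ values. Let $\mathcal M$ be
a uniform perfect matching of $\{1,\ldots,N\}$, independent of $(x,V)$. Put
$z^\beta=(x_u\oplus x_v\oplus\beta)_{uv\in\mathcal M}$. Then
$(V,\mathcal M,z^0)$ and $(V,\mathcal M,z^1)$ are $2\eps_1$-close.
\end{lemma}

\begin{proof}
The values of $V$ of probability below $2^{-c}$ have total probability at most
$\eps_1$. Fix any other value, of probability $\alpha\ge2^{-c}$, and let
$f(x)\in[0,1]$ be its probability given $x$. Let $w_i$ be the sum of the
squared Fourier coefficients $\hat f(S)^2$ over $|S|=i$. The Bonami--Beckner
inequality \cite{od} states that
$\sum_S\rho^{|S|}\hat F(S)^2\le\|F\|_{1+\rho}^2$ for real $F$ and
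$0\le\rho\le1$. Apply it with $\rho=1/c$ to $f$ and to
$(-1)^{x_1+\cdots+x_N}f$. The right side is at most
$\alpha^{2/(1+\rho)}\le\alpha^{2-2\rho}\le4\alpha^2$. Therefore
\[
w_i\le4\alpha^2c^{\,i},\qquad w_{N-i}\le4\alpha^2c^{\,i},\qquad
\textstyle\sum_iw_i\le\alpha\le2^c\alpha^2,
\]
the last bound coming from Parseval's identity.

Given $\mathcal M$ and our value of $V$, the character indexed by a set $T$ of
edges has mean $(-1)^{\beta|T|}\hat f(\bigcup T)/\alpha$ on $z^\beta$. By
Cauchy--Schwarz and Parseval, the squared distance between $z^0$ and $z^1$ is
at most $\alpha^{-2}\sum_{|T|\text{ odd}}\hat f(\bigcup T)^2$. Put $h=N/2$. A
given set of size $2j$ is a union of edges with probability
$\binom hj/\binom{2h}{2j}\le1/\binom hj$. So the mean squared distance is at
most
\[
\sum_{j\text{ odd}}\frac{w_{2j}}{\alpha^2\binom hj}
\le8\sum_{i\ge1}\Big(\frac{c^3}h\Big)^i+\Big(\frac{2c}h\Big)^c
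\le\frac{18c^3}h\le\eps_1^2 .
\]
Here $i=\min(j,h-j)$ is positive because $h$ is even and $j$ is odd. The first
term accounts for $i\le c$, where $\binom hj\ge(h/c)^i$. The second accounts
for $i>c$, where $\binom hj\ge(h/c)^c$. The mean distance is thus at most
$\eps_1$.
\end{proof}

The second lemma provides a strong extractor in the sense of \cite{nz}. What
matters is that it can be computed in one pass, in a register barely longer
than its output.

\begin{lemma}\label{ext}
Let $\eps\le1/8$ be a power of $1/2$. Let $n,\mu,d,w,s'$ be positive integers
with
\[
2^d\ge n^2/\eps^2,\qquad 2^w\ge8n2^\mu/\eps^3,\qquad 2^n\ge2^{s'+\mu}/\eps^3 .
\]
There is a map $\Ext:\B^n\times\B^d\to\B^\mu$ with two properties.
\begin{enumerate}
\item[(a)] Given the key $\kappa$ and the current position in $x$, one can
compute $\Ext(x,\kappa)$ in a single pass over $x$ with a register of $w$
bits.
\item[(b)] Let $X$ be uniform on $\B^n$, let $V$ have at most $2^{s'}$ values,
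and let $K$ be uniform on $\B^d$ and independent of $(X,V)$. Then
$(K,V,\Ext(X,K))$ is $3\eps$-close to $(K,V,U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M=2^\mu/\eps^2$, $R=2^d$ and $\theta=\eps/n$. Then $M/2^w\le\theta/8$ and
$\theta R\ge8n$. The register starts at zero and is updated by maps
$\phi_{\kappa,t}:\B^w\times\B\to\B^w$ for $t=1,\ldots,n$. The output is
obtained from its final content by a map $\psi_\kappa:\B^w\to\B^\mu$. We first
choose the maps $\phi_{\kappa,t}$ independently and uniformly at random.

Let $A\subseteq\B^t$ have size $i$, where $1\le i\le M$. Let
$\mathrm{loss}_{\kappa,t}(A)$ be the number of distinct arguments passed to
$\phi_{\kappa,t}$ by the strings of $A$, minus the number of distinct values
returned. Condition on the maps with smaller $t$, and reveal these values one
at a time. Each repeats an earlier value for the same key with conditional
probability at most $\theta/8$. So $Z=\sum_\kappa\mathrm{loss}_{\kappa,t}(A)$
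satisfies $\E4^Z\le(1+3\theta/8)^{Ri}\le2^{\theta Ri}$, and
\[
\Pr[Z>\theta Ri]\le2^{-\theta Ri}\le2^{-8ni}.
\]
There are at most $n2^{ni}$ pairs $(t,A)$ with $|A|=i$, and
$\sum_{i\ge1}n2^{-7ni}<1$. We can therefore fix the maps so that
$Z\le\theta R|A|$ for all these pairs.

Now let $S\subseteq\B^n$ have size $M$. Let $m_{\kappa,t}$ count the distinct
pairs (register after $t$ bits, unread suffix) produced by $S$, so that
$m_{\kappa,0}=M$. Grouping the strings by their suffix $z$ of length $n-t$
gives
\[
m_{\kappa,t-1}-m_{\kappa,t}=\sum_z\mathrm{loss}_{\kappa,t}(\{u:uz\in S\}).
\]
Summing over $t$ and $\kappa$, we get
$\sum_\kappa(M-m_{\kappa,n})\le n\theta RM=\eps RM$. So there are subsets
$S_\kappa\subseteq S$ such that the final register is injective on $S_\kappa$
and $\sum_\kappa|S\setminus S_\kappa|\le\eps RM$.

Next choose the maps $\psi_\kappa$ at random. For fixed $S$ and test sets
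$T_\kappa\subseteq\B^\mu$, the sum
\[
\sum_\kappa\sum_{x\in S_\kappa}
\big(\mathbf 1[\Ext(x,\kappa)\in T_\kappa]-2^{-\mu}|T_\kappa|\big)
\]
has at most $RM$ terms, which are independent and centred. By Hoeffding's
inequality it exceeds $\eps RM$ with probability at most $e^{-2\eps^2RM}$. The
number of choices of $S$ and the tests is at most
$2^{nM+R2^\mu}\le2^{2\eps^2RM}$. So we can fix the $\psi_\kappa$ so that no
such sum exceeds $\eps RM$. Then $(K,\Ext(X,K))$ is $2\eps$-close to uniform
whenever $X$ is uniform on a set of size $M$ and independent of $K$. The same
holds for every law of $X$ whose atoms are at most $1/M$, since such a law is a
mixture of these uniform laws.

In (b), the values of $V$ of probability below $\eps2^{-s'}$ have total
probability at most $\eps$. Given any other value, the atoms of $X$ are at
most $2^{s'-n}/\eps\le1/M$. This proves (b).
\end{proof}

The third lemma spreads the advice over many ticks. It is a simple case of
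Wyner's soft covering \cite{wyner}.

\begin{lemma}\label{code}
Suppose $2^\mu\binom\nu j\ge2^\nu/\eps^2$, and let $e$ be uniform among the
strings of length $\nu$ and weight $j$. There is a map $F:\B^\mu\to\B^\nu$
such that $F(U)\oplus e$ is $\eps$-close to uniform.
\end{lemma}

\begin{proof}
Choose the values of $F$ independently and uniformly. The probability that
$F(U)\oplus e$ equals a given string then has mean $2^{-\nu}$ and variance at
most $2^{-\mu-\nu}/\binom\nu j$. Summing the standard deviations over all
strings bounds the expected distance by
$(2^{\nu-\mu}/\binom\nu j)^{1/2}\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{market}]
\emph{Parameters.} By taking $C_2$ large we may assume that $q/\log s$, and
hence $s$, exceeds any given absolute constant. Put $\lambda=\lceil\log
s\rceil$. Let $g\ge1$ be the largest integer with
$(44g^3+C_0g^2)\lambda\le q$. The absolute constant $C_0$ is fixed by the
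memory count below. Set
\begin{gather*}
d=44\lambda,\qquad \mu=g^2d,\qquad w=\mu+63\lambda,\\
\nu=\lceil s/g\rceil+60\lambda,\qquad n=(g+1)\nu,\\
\eps=2^{-20\lambda},\qquad\eps_1=2^{-4\lambda},\qquad
N=2^{12\lambda},\qquad r=2^{16\lambda}.
\end{gather*}
The maximality of $g$ gives
\begin{equation}\label{g}
1/g=O(\omega),\qquad (1-O(1/g))\,q\le g\mu\le q .
\end{equation}
From $g\mu\le s$ we get $\mu+60\lambda\le\nu\le(s/g)(1+2/g^2)$ and $n\le6s$.
So Lemma \ref{match} applies, and Lemma \ref{ext} applies with
$s'=g\nu\ge s$.

Let $j$ be the least integer with $\binom\nu j\ge2^{\nu-\mu+40\lambda}$. It
exists and satisfies $1\le j\le\nu/2$, because the threshold exceeds $1$ and
is less than $2^\nu/(\nu+1)$. Take $F$ from Lemma \ref{code} and put
$\delta=j/\nu$. Then
\[
2^{\nu H(\delta)}\le(\nu+1)\binom\nu j\le(\nu+1)\nu\binom\nu{j-1}
\le2^{\nu-\mu+44\lambda}.
\]
Together with (\ref{g}) this gives
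\begin{equation}\label{rate}
1-H(\delta)\ge\frac\mu\nu\,(1-g^{-2})\ge(1-O(\omega))\,\frac qs .
\end{equation}

\emph{The market.} It consists of independent, identically distributed
\emph{days}. Each day has a uniform secret key $K\in\B^d$, and is made of an
\emph{opening} followed by $r$ \emph{sessions}.

The opening starts with a marker of $\ell=N(\log N+1)$ ones. Then, for each
bit $\beta$ of $K$, it shows $N$ fair ticks $x$ followed by a \emph{list}. The
list consists of the triples $(u,v,x_u\oplus x_v\oplus\beta)$ for the edges
$uv$ of a fresh uniform perfect matching, in a fixed order. Each triple takes
$2\log N+1$ ticks.

A session starts with $n$ fair ticks $Z$. These determine a string
$J=\Ext(Z,K)$, which is not shown. We cut $J$ into $g^2$ subkeys
$K_1,\ldots,K_{g^2}$ of $d$ bits each. Next come $g+1$ \emph{pieces}
$Y_{-g},\ldots,Y_0$, each of $\nu$ fair ticks. They are followed by $g^2$
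\emph{active} pieces, defined for $i=1,\ldots,g^2$ by
\begin{equation}\label{piece}
X_i=(Y_{i-g-1},\ldots,Y_{i-1}),\qquad A_i=\Ext(X_i,K_i),\qquad
Y_i=F(A_i)\oplus e_i .
\end{equation}
The $e_i$ are fresh uniform strings of weight $j$. Only the pieces $Y_i$ are
shown.

The opening has length $L_0=O(\lambda^2N)\le2^{13\lambda}$. The day has length
$L=L_0+r(g^2+2g+2)\nu=s^{O(1)}$. Hence $L_0/L\le s^{-3}$, and the fraction of
active ticks is $a=rg^2\nu/L=1-O(1/g)$. We start the market at a uniformly
random position of the first day. This makes it stationary and ergodic.

\emph{The quantum trader.} Suppose first that he knows where days begin. He
keeps a clock modulo $L$ in his memory. During the opening he runs the hidden
matching protocol \cite{bjk,gkkrw}. As $x$ goes by, he applies one phase per
tick and so prepares $N^{-1/2}\sum_u(-1)^{x_u}|u\rangle$ on $\log N$ qubits.
He stores each triple as it arrives and measures the projector onto the span
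of $|u\rangle$ and $|v\rangle$. The matching is perfect, so one of these tests
succeeds. The state is then proportional to
$|u\rangle+(-1)^{x_u\oplus x_v}|v\rangle$. A measurement in the basis
$|u\rangle\pm|v\rangle$ reveals $x_u\oplus x_v$, and hence $\beta$, with
certainty. In this way he learns $K$ using $O(\lambda)$ qubits.

Everything else is classical. In each session he computes $J$ by Lemma
\ref{ext}(a) and stores it. Each tick belongs to at most $g+1$ of the windows
$X_i$. So $g+1$ registers of $w$ bits, used in rotation, let him finish
computing each $A_i$ just before $Y_i$ begins. He keeps $A_i$ in one more
register while $Y_i$ lasts. Including $K$, the clock and a few flags, his
memory is
\[
(g+1)w+2\mu+O(\lambda)\le g\mu+C_0g^2\lambda\le q
\]
for a suitable absolute $C_0$.

On an active tick he puts the fraction $1-\delta$ on the corresponding bit of
$F(A_i)$. On all other ticks he bets $(\frac12,\frac12)$. Every active piece
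multiplies his capital by exactly
\[
(2(1-\delta))^{\nu-j}(2\delta)^j=2^{\nu(1-H(\delta))},
\]
so his growth rate is $a(1-H(\delta))$. The guesser follows $F(A_i)$ on active
ticks and tosses a coin otherwise. He is right with limiting frequency
$\frac12+a(\frac12-\delta)$.

To find the beginning of the day, the trader resets his registers at the start
of each cycle of his clock. He checks whether the next $\ell$ ticks are all
ones. If they are not, he waits one extra tick at the end of the cycle. (He
ignores malformed triples.) A correctly set clock is never moved. A wrongly
set clock inspects at least one tick outside the marker and the lists, because
the lists are shorter than $\ell$ and are adjacent neither to each other nor
to the marker. That tick is $0$ with positive probability. Since days are
independent, a wrong setting is almost surely abandoned, and the correct one
is reached in finite time. No bet is below $\delta$, so the trader is not
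ruined meanwhile. With (\ref{g}) and (\ref{rate}) this proves (i) and the
bounds on $a$ and $\delta$.

\emph{The classical trader.} Condition on the starting position of the market
and on the history up to the beginning of some day. His memory is then in a
fixed state, and the day is independent of that history. We compare the real
day with an \emph{ideal} day. In the ideal day $K$ is still drawn, but the
opening transmits $0^d$, and every string $J$ is fresh and uniform. Thus $K$
is independent of everything else in the ideal day.

Change the transmitted bits one at a time. Each time apply Lemma \ref{match},
with $V$ the trader's memory just after the corresponding $x$. It follows that
the pair ($K$, memory) at the end of the opening is $2d\eps_1$-close in the
real and ideal days.

Suppose that a session starts from the ideal law of this pair, and let $V$ be
the memory just after $Z$. Then $K$ is uniform and independent of $(Z,V)$. By
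Lemma \ref{ext}(b), $(K,V,\Ext(Z,K))$ is $3\eps$-close to $(K,V,U)$. The rest
of the session is the same random operation on $(K,V,J)$ in both days. So each
session adds at most $3\eps$ to the distance. In particular, for any one tick
of a session, the real and ideal pairs (bet, tick) are
$(2d\eps_1+3r\eps)$-close.

Now consider an ideal session. Here $K_i$ is uniform and independent of all
that happens before $Y_i$. By (\ref{piece}), the windows $X_i$ therefore form
a Markov chain. Suppose $X_i$ is uniform, and let $V$ be its last $g\nu=s'$
bits. Lemma \ref{ext}(b) and Lemma \ref{code} show that $X_{i+1}=(V,Y_i)$ is
$4\eps$-close to uniform. Since $X_1$ is uniform, induction shows that $X_i$
is $4(i-1)\eps$-close to uniform.

Next let $V$ be the trader's memory just before $Y_i$. Couple $X_i$,
independently of $K_i$, with a uniform string that differs from it with
probability at most $4(i-1)\eps$. Apply the same two lemmas to that string and
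to $V$. They show that $(V,Y_i)$ is $4i\eps$-close to $(V,U)$. The bet at any
tick of $Y_i$ is a randomized function of $V$ and the earlier ticks of $Y_i$.

Combining these estimates, at every active tick of the real day the pair (bet,
tick) is $\tau$-close to a pair in which the tick is a fair coin independent
of the bet, where
\[
\tau=2d\eps_1+3r\eps+4g^2\eps\le s^{-3}.
\]
Put $\xi_t=2b_t(y_t)-1\in[-1,1]$. Its conditional mean is at most $2\tau$ on
active ticks, is $0$ on the fair ticks of a session, and is at most $1$ in the
opening. So the sum of the $\xi_t$ over a day has conditional mean at most
$3s^{-3}L$. These daily sums are bounded, and the strong law for martingale
differences gives
\[
\limsup_{t\to\infty}\frac1t\sum_{i\le t}\xi_i\le3s^{-3}
\quad\text{almost surely.}
\]
Finally $\ln W_t\le\sum_{i\le t}\xi_i$, and for a guesser
$2G_t-t=\sum_{i\le t}\xi_i$. This proves (ii).
\end{proof}

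\medskip
There are only finitely many deterministic predictors that use the last $s$
ticks, and each is an $s$-bit guesser. So (ii) holds for all of them at once
on almost every sequence of our market. This gives the sharpness of (\ref{cf})
announced above, with $k=s$ and $D=2^q$, in the regime $\log s=o(q)$,
$q=o(s)$.

\medskip
We can now return to the question of who survives. Let finitely many traders
play against each other with sealed bets, the whole pool being divided in
proportion to the stakes on the winning outcome. The share $\pi_i$ of trader
$i$ becomes $\pi_ib_i(y)/\sum_k\pi_kb_k(y)$. The denominator is common to all,
so the ratio of two shares evolves exactly as the ratio of the corresponding
capitals $W_t$. Theorem \ref{market} and (\ref{dom}) therefore give the
following.

\begin{principle}
Let $s\ge2$, $1\le q\le s$ and $0<\gamma<(1-C_1\omega)q/s$. There are a
stationary ergodic market and a $q$-qubit trader who, starting from any
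positive share, drives out every finite population of $s$-bit classical
traders. Almost surely their total share is at most $2^{-\gamma t}$ for all
large $t$. On no market can a $q$-qubit trader achieve this with an exponent
greater than $q/s$.
\end{principle}

For large $s$, a quantum trader with half the memory of his rivals can thus
double his lead about every two ticks. He can still prevail when their memory
is exponentially larger than his. A classical trader with $q\le s$ bits can
have no such lead, since his own rules are available to his rivals. The whole
difference comes from the $O(\log s)$ qubits that read the key.

The result identifies the most favourable market for a quantum trader and
makes no claim about existing exchanges. The extractor and the code come from
the probabilistic method, and we have not bounded the time needed to evaluate
them. Secrecy of the bets is also essential, for a trader who could copy the
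current odds would keep his share. Two quantitative questions remain. One is
the exact exponent $c$ at which the law $q/s$ breaks down for $s=2^{cq}$. The
other is how much of the advantage survives when the few coherent qubits are
noisy.

\begin{thebibliography}{99}
\bibitem{kelly} J. L. Kelly, A new interpretation of information rate,
Bell Syst. Tech. J. 35 (1956) 917.
\bibitem{blume} L. Blume, D. Easley, Evolution and market behavior,
J. Econ. Theory 58 (1992) 9.
\bibitem{ps} E. W. Piotrowski, J. S\l adkowski, Trading by quantum rules:
quantum anthropic principle, Int. J. Theor. Phys. 42 (2003) 1101.
\bibitem{gu} M. Gu, K. Wiesner, E. Rieper, V. Vedral, Occam's quantum razor,
arXiv:1102.1994.
\bibitem{yang} C. Yang et al., Provable superior accuracy in machine learned
quantum models, arXiv:2105.14434.
\bibitem{legall} F. Le Gall, Exponential separation of quantum and classical
online space complexity, arXiv:quant-ph/0606066.
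\bibitem{gkkrw} D. Gavinsky, J. Kempe, I. Kerenidis, R. Raz, R. de Wolf,
Exponential separation for one-way quantum communication complexity, with
applications to cryptography, arXiv:quant-ph/0611209.
\bibitem{zhao} H. Zhao et al., Exponential quantum advantage in processing
massive classical data, arXiv:2604.07639.
\bibitem{ng} K. K. Ng, H. J. Li, M. Gu, J. Thompson, Single-shot online
sequence classification with unbounded quantum memory advantage,
arXiv:2608.23669.
\bibitem{chat} A. Chaturvedi, Exponential predictive advantage of qubits over
bits, arXiv:2612.47071.
\bibitem{bjk} Z. Bar-Yossef, T. S. Jayram, I. Kerenidis, Exponential
separation of quantum and classical one-way communication complexity,
SIAM J. Comput. 38 (2008) 366.
\bibitem{blm} A. Brandenburger, P. La Mura, Team decision problems with
classical and quantum signals, arXiv:1107.0237.
\bibitem{dj} D. Ding, L. Jiang, Coordinating decisions via quantum telepathy,
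arXiv:2407.21723.
\bibitem{feder} M. Feder, Gambling using a finite state machine,
IEEE Trans. Inf. Theory 37 (1991) 1459.
\bibitem{fmg} M. Feder, N. Merhav, M. Gutman, Universal prediction of
individual sequences, IEEE Trans. Inf. Theory 38 (1992) 1258.
\bibitem{sklv} V. Sharan, S. Kakade, P. Liang, G. Valiant, Prediction with a
short memory, arXiv:1612.02526.
\bibitem{cfbm} S. Cifuentes, S. Figueira, A. Bendersky, M. Moroni,
Probabilistic, quantum, and counter automata cannot beat deterministic
automata at predicting sequences, arXiv:2612.03834.
\bibitem{cbl} N. Cesa-Bianchi, G. Lugosi, \emph{Prediction, Learning, and
Games}, Cambridge University Press, 2006.
\bibitem{maurer} U. Maurer, Conditionally-perfect secrecy and a
provably-secure randomized cipher, J. Cryptology 5 (1992) 53.
\bibitem{lu} C.-J. Lu, Encryption against storage-bounded adversaries from
on-line strong extractors, J. Cryptology 17 (2004) 27.
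\bibitem{vadhan} S. Vadhan, Constructing locally computable extractors and
cryptosystems in the bounded-storage model, J. Cryptology 17 (2004) 43.
\bibitem{nz} N. Nisan, D. Zuckerman, Randomness is linear in space,
J. Comput. Syst. Sci. 52 (1996) 43.
\bibitem{vy} E. Verbin, W. Yu, The streaming complexity of cycle counting,
sorting by reversals, and other problems, Proc. SODA 2011, 11.
\bibitem{od} R. O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge
University Press, 2014, Chapter 9.
\bibitem{wyner} A. D. Wyner, The common information of two dependent random
variables, IEEE Trans. Inf. Theory 21 (1975) 163.
\end{thebibliography}
\end{document}
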